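\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\def\R{\mathbb R}
\def\one{\mathbf 1}
\def\dist{\operatorname{dist}}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{prb}[theo]{Problem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\title{Polynomial images of fast sequences in homogeneous sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burgin and Yip asked whether, for every sequence decreasing to zero, some set of positive measure contains no nonconstant polynomial image of it. We show that the answer is negative among closed sets with positive lower density at each of their points. Every such set contains a polynomial image of every doubly exponentially decreasing sequence, and a cubic image of $(2^{-4^n})_n$. The question for arbitrary sets of positive measure is not settled here.
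\end{abstract}

\section*{Introduction}

A subset of the line with positive measure contains an affine copy of each finite set. Erd\H os \cite{Er} conjectured that no infinite set has this property, and it is enough to consider sequences $a_n\downarrow0$. The conjecture holds when $a_{n+1}/a_n\to1$ \cite{Ei,Fa}, for sets with large well-spaced finite subsets \cite{Ko}, and for sums of three infinite sets \cite{Bo}. It was recently obtained for geometric sequences \cite{OA}, and then whenever $a_{n+1}/a_n$ is bounded below \cite{JX}. For rapidly decreasing sequences it is open, although the set of affine copies can be made small \cite{Ko,KM}.

With enough freedom in the map, the answer changes: a lacunary sequence has a bi-Lipschitz image in every set of positive measure \cite{FLX}. A bi-Lipschitz map can place each term separately, whereas a polynomial has finitely many coefficients with which to meet infinitely many constraints.

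\begin{prb}[{\cite[Question 1.2]{BY}}]\label{prb}
Let $a_n\downarrow 0$. Is there a set $E\subset[0,1]$ of positive measure which contains $\{p(a_n):n\ge1\}$ for no nonconstant real polynomial $p$?
\end{prb}

Burgin and Yip construct such sets under hypotheses of slow decay. We prove a result in the opposite direction, for the following sequences and sets.

\begin{defi}
For $q>1$, a sequence in $(0,1)$ is \emph{$q$-fast} if $a_{n+1}\le a_n^q$ for all $n$. A nonempty closed set $E\subset\R$ satisfies condition $(\mathcal H)$ if
\begin{equation}\tag{$\mathcal H$}
\liminf_{h\to0}\frac{|E\cap(y-h,y+h)|}{h}>0\qquad\text{for every }y\in E.
\end{equation}
\end{defi}

\begin{rema}
Condition $(\mathcal H)$ holds for the homogeneous sets of Carleson \cite{Ca}, for instance for central Cantor sets of positive measure. It imposes no rate: the total length of the gaps shorter than $r$ may tend to $0$ arbitrarily slowly with $r$. So one cannot simply add up, over $n$, the measures of the sets of polynomials which send $a_n$ into a gap.
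\end{rema}

\begin{theo}\label{A}
For every $q>1$ there is an integer $D$, equal to $3$ when $q>3$, with the following property. If $(a_n)$ is $q$-fast and $E$ satisfies $(\mathcal H)$, then there is a polynomial $p$ of degree at most $D$ such that $p'(0)>0$ and $p(a_n)\in E$ for all $n$.
\end{theo}

Thus no set satisfying $(\mathcal H)$ solves Problem \ref{prb} for $a_n=2^{-2^n}$. Theorem \ref{A} follows from the quantitative Theorem \ref{main}, which also gives information about arbitrary open sets of small measure. Write $\theta I$ for the interval with the same centre as $I$ and length $\theta|I|$.

\begin{coro}\label{cores}
Let $(a_n)$ be $q$-fast and $0<\theta<1$. There is $\varepsilon>0$ such that, for any disjoint open intervals $I_j$ with $\sum|I_j|\le\varepsilon$, some polynomial $p$ of degree at most $D$ satisfies
\[p'(0)\ge\frac1{3D+6},\qquad p(a_n)\in[0,1]\setminus\bigcup_j\theta I_j\quad\text{for all }n.\]
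\end{coro}

The same statement with $\theta=1$ would answer Problem \ref{prb} negatively for all sets of positive measure. \emph{We do not prove that case}, and we make no claim about affine copies.

The proof builds a density on the space of polynomials, moving mass away from the gaps one at a time. This is in the spirit of the distortion method for covering systems \cite{BBMST}. Mass is lost when two terms $p(a_n)$, $p(a_m)$ approach gaps at matching scales. To estimate that event for the distorted density, we integrate in the direction of a polynomial vanishing at $0$, $a_n$ and $a_m$. The estimates are then summed over all $n$ and $m$ by telescoping positive definite kernels.

Section \ref{s1} fixes the notation and these directions. Section \ref{s2} states the main theorem and deduces the two results above. Section \ref{s3} proves it, and Section \ref{s4} discusses the hypotheses.

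\section{Notations and definitions}\label{s1}

\subsection{Sets and constants}

\begin{defi}
Let $0<\kappa\le1$. A closed set $E$ is \emph{$\kappa$-homogeneous in} an interval $I$ if $|E\cap(y-h,y+h)|\ge\kappa h$ for all $y\in E\cap I$ and $0<h\le|I|$.
\end{defi}

We fix a $q$-fast sequence and put $s_n=\log_2(1/a_n)$. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ depend only on $a_1$, $q$ and $\kappa$. We have $s_{n+1}\ge qs_n$. Since $a_{n+1}/a_n\le a_1^{q-1}<1$, we also have $\sum a_n\lesssim1$ and
\[|a_l-a_n|\asymp\max(a_l,a_n)\qquad(l\ne n).\]
If $q>3$, put $D=3$. Otherwise let $D$ be the least positive integer with $D-2>6+6\log_q(D+1)$.

\subsection{Directions and offsets}

\begin{lemm}\label{choice}
For all $n<m$ there is $j=j(n,m)\in\{1,\dots,D-2\}$ such that $|T-\beta s_l|\gtrsim T$ whenever
\[T\in\{s_n,\,s_m,\,s_n+s_m\},\qquad\beta\in\{j+1,j+2\},\qquad T\ge qs_l.\]
\end{lemm}

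\begin{proof}
If $q>3$, take $j=1$; then $T-\beta s_l\ge(1-3/q)T$. Otherwise reject $j$ if $|T/s_l-\beta|<1/2$ for some such $T,\beta,l$. For each $T$, at most $1+\log_q(D+1)$ indices $l$ have $T/s_l\in[1,D+1]$, and each rejects at most two values of $j$. So some $j$ is not rejected. For it, $|T-\beta s_l|\ge s_l/2\ge T/4D$ if $T\le2Ds_l$, and $|T-\beta s_l|\ge T/2$ otherwise.
\end{proof}

The \emph{directions} are the polynomials
\[P_0(a)=a,\qquad P_{n,m}(a)=a^{j(n,m)}(a-a_n)(a-a_m)\quad(n<m).\]
For $l\notin\{n,m\}$ we have $|P_{n,m}(a_l)|\asymp2^{-w(l)}\ge a_l^D$, where
\[w(l)=js_l+s_{\min(l,n)}+s_{\min(l,m)}.\]
For $P_0$ put $w(l)=s_l$. If $l<l'$ and the direction $P$ vanishes neither at $a_l$ nor at $a_{l'}$, then
\begin{equation}\label{ratio}
|P(a_l)/P(a_{l'})|\asymp2^{v\cdot s},\qquad v\cdot s=\sum_iv_is_i=w(l')-w(l).
\end{equation}
Here $v$ is the integer vector read off from the formula for $w$. We call it an \emph{offset}. It has at most four nonzero entries, each of modulus at most $D$. The first is at $l$ and is negative, the last is at $l'$, and all but the first are positive. In particular $v$ determines $l$ and $l'$.

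For a finitely supported vector $u\neq0$, let $u^-$ and $u^+$ be the least and greatest indices of its support.

\begin{defi}
Let $0<c_0<1$ be a small constant and $R=32D/c_0$. A \emph{packet} is a nonzero integer vector $u$ with at most four nonzero entries, each of modulus at most $D$, such that $s_{u^+}\le R^3s_{u^-}$ and $|u\cdot s|\ge c_0s_{u^+}$. We write $u\prec \tilde u$ if $s_{\tilde u^-}\ge Rs_{u^+}$.
\end{defi}

The relation $\prec$ is transitive, and $u\prec\tilde u$ implies $|\tilde u\cdot s|\ge8|u\cdot s|$. Since $(s_n)$ is lacunary, each packet is incomparable with only $O(1)$ others.

\begin{lemm}\label{packets}
If $c_0$ is small enough, every offset is a sum of packets $u_0\prec\dots\prec u_r$ with $r\le3$.
\end{lemm}

\begin{proof}
Cut the support of $v$ between consecutive indices $i<i'$ whenever $s_{i'}\ge Rs_i$. We must check that each piece $u$ has $|u\cdot s|\gtrsim s_{u^+}$, with a constant independent of $R$. This is clear if the piece does not contain $l$, or contains only $l$. If it contains $l$ and $l'$, then $u\cdot s=w(l')-w(l)\ge s_{l'}-s_l\ge(1-1/q)s_{l'}$. In the remaining case $u\cdot s=T-\beta s_l$ as in Lemma \ref{choice}, with $T\ge s_{u^+}\ge qs_l$.
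\end{proof}

\section{Main result and its applications}\label{s2}

\begin{theo}\label{main}
There is $\varepsilon=\varepsilon(a_1,q,\kappa)>0$ with the following property. Let $E$ be $\kappa$-homogeneous in a compact interval $I$ of positive length, and suppose that $|I\setminus E|\le\varepsilon|I|$. Then there is a polynomial $p$ of degree at most $D$ such that
\[p'(0)\ge\frac{|I|}{3D+6},\qquad p(a_n)\in E\cap I\quad\text{for all }n.\]
\end{theo}

\begin{proof}[Proof of Theorem \ref{A}]
The sets
\[E_j=\{y\in E:\ |E\cap(y-h,y+h)|\ge h/j\ \text{ for all }0<h\le1/j\}\]
are closed and cover $E$. By Baire's theorem there are $j$ and an open interval $U$ with $\emptyset\ne E\cap U\subset E_j$. In particular $|E\cap U|>0$. Apply Theorem \ref{main}, with $\kappa=1/j$, to a short interval $I\subset U$ centred at a density point of $E$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cores}]
Let $E=\R\setminus\bigcup\theta I_j$, $y\in E$ and $h>0$. If $y$ lies in some $I_j$, let $V$ be the one of $(y-h,y)$, $(y,y+h)$ which points away from $\theta I_j$. Otherwise let $V$ be either of them. Whenever $V$ meets $\theta I_i$, it contains a component of $I_i\setminus\theta I_i$, of length $(1-\theta)|I_i|/2$. Hence $|E\cap V|\ge(1-\theta)h/2$. Apply Theorem \ref{main} with $I=[0,1]$ and $\kappa=(1-\theta)/2$.
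\end{proof}

\section{Proof of Theorem \ref{main}}\label{s3}

Endpoints of intervals are ignored when they only affect null sets.

\subsection{A grid adapted to $E$}

Put $\delta=\kappa/300$, $\rho=\delta^2/9$ and $r_k=\rho^k|I|/4$. The next lemma is a one-dimensional substitute for the cubes of \cite{Ch}.

\begin{lemm}
There are an interval $I_0\subset I$ with $|I_0|\ge3|I|/8$ and nested partitions $\mathcal P_k$ of $I_0$ into intervals with lengths in $[r_k,3r_k]$, with $\mathcal P_0=\{I_0\}$, such that every $K\in\mathcal P_k$ whose interior meets $E$ satisfies $|E\cap K|\ge\delta|K|$.
\end{lemm}

\begin{proof}
Call $z$ \emph{$r$-safe} if $\dist(z,\partial g)\ge\min(|g|,r)/30$ for every component $g$ of $\R\setminus E$. An $r$-safe point is $r'$-safe for $r'<r$. Every interval $T$ of length $r/2$ contains an $r$-safe point. Indeed, the components with an endpoint in $2T$ satisfy $\sum\min(|g|,r)\le3r$, so they exclude a set of measure at most $12r/30$.

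Choose the endpoints of $I_0$ to be $r_0$-safe and within $r_0/4$ of the endpoints of $\frac12I$. To subdivide $K\in\mathcal P_{k-1}$, cut it into equal pieces of length in $[2r_k,5r_k/2]$, and move each new cut point by at most $r_k/4$ to an $r_k$-safe point.

Suppose that the interior of $K\in\mathcal P_k$ meets $E$. Let $K'$ be $K$ with a segment of length $r_k/100$ removed at each end. If $K'$ missed $E$, it would lie in a component $g$ with $|g|\ge r_k/2$ and with an endpoint within $r_k/100$ of an endpoint of $K$. This contradicts safety. So there is $y\in E\cap K'$, and $|E\cap K|\ge\kappa r_k/100\ge\delta|K|$.
\end{proof}

We rescale $E$, the partitions and the $r_k$ by an increasing affine map so that $I_0=[0,D+2]$. Then $|I_0\setminus E|\lesssim\varepsilon$. It suffices to find $p$ with $p'(0)\ge1$ and $p(a_n)\in E\cap I_0$ for all $n$.

The intervals of $\mathcal P_k$ have \emph{level} $k$. Such an interval is \emph{alive} if its interior meets $E$, and \emph{dead} otherwise. It is \emph{active} if it is alive and has a dead child. From now on $J,J',J''$ denote active intervals. Let $J^\circ$ be the union of the alive children of $J$, and put
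\[\varphi_J=\frac{|J|}{|J^\circ|}\ \text{ on }J^\circ,\qquad\varphi_J=0\ \text{ on }J\setminus J^\circ,\qquad\varphi_J=1\ \text{ off }J.\]
Then $0\le\varphi_J\le1/\delta$, and $\varphi_J$ has mean $1$ on $J$. Its discontinuities lie in the set $Z(J)$ of endpoints of the children of $J$, which has $O(1)$ elements. Note that
\begin{equation}\label{nested}
\text{if }J'\ne J\text{ and }|J'|\le|J|,\text{ the interior of }J'\text{ misses }Z(J).
\end{equation}
For a grid interval $K$, and for $J$ of level $k$, put
\[\nu(K)=\int_K\prod_{J'\supsetneq K}\varphi_{J'},\qquad\mu_J=\sum_{K\in\mathcal P_k,\ K\cap9J\ne\emptyset}\nu(K).\]

\begin{prop}\label{weights}
\emph{(i)} We have $\sum_J|J|\lesssim\varepsilon$ and $\sum_J\mu_J\lesssim\varepsilon$.

\emph{(ii)} Let $F=\one_{I_0}\prod_{J'\in\mathcal S}\varphi_{J'}$, where the finite family $\mathcal S$ contains all active intervals of smaller level than $J$. Then $\int_JF=\nu(J)\le\mu_J$, and for every interval $B$,
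\[\int_{B\cap9J}F\lesssim\mu_J\,(|B|/|J|)^{1/2}.\]
\end{prop}

Part (i) is a discrete analogue of the regularity of harmonic measure on homogeneous sets \cite{JM}. Its proof uses the John--Nirenberg iteration.

\begin{proof}
(ii) Let $k$ be the level of $J$. Integrating the factors from the shortest to the longest gives $\int_KF=\nu(K)$ for $K\in\mathcal P_k$. In the same way, the integral of $F$ over a child is at most $3\rho/\delta=\rho^{1/2}$ times its integral over the parent. If $|B|\ge r_k$ there is nothing more to prove. Otherwise cover $B\cap9J\cap I_0$ by $O(1)$ intervals of the first level $k'$ with $r_{k'}\le|B|$. Each has integral at most $\rho^{(k'-k)/2}\mu_J$.

(i) The dead children of the active intervals are disjoint, their interiors miss $E$, and each has length at least $\rho/3$ times that of its parent. So $\sum|J|\lesssim\varepsilon$. Call a grid interval \emph{marked} if it meets $9J$ for some active $J$ of the same level. Active intervals are marked, and the same argument gives, for every grid interval $K$,
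\begin{equation}\label{carl}
\sum_{K'\text{ marked}}|K'|\lesssim\varepsilon,\qquad\sum_{K'\subset K,\ K'\text{ marked}}|K'|\lesssim|K|.
\end{equation}

Start from an alive $K$ and descend at random, choosing each child with probability proportional to $\nu$. Along this chain the density $d(K')=|E\cap K'|/|K'|$ stays in $[\delta,1]$. Its expected increment is $0$ at an inactive interval, and is $d(J)(|J|/|J^\circ|-1)\ge\delta\rho/3$ at an active $J$. So the expected number of active intervals in the chain is at most $C_1=3/\delta\rho$. With probability at least $1/2$ there are at most $2C_1$ of them.

Let $M$ be the number of marked intervals in the chain. By \eqref{carl}, the intervals $K'$ at which this count first reaches $M_0$ have total length $O(|K|/M_0)$. If at most $2C_1$ active intervals precede $K'$, the chain visits $K'$ with probability at most $\delta^{-2C_1}|K'|/|K|$. Hence $\mathbb P(M\ge M_0)\le3/4$ for a large constant $M_0$, whatever the starting interval. Iterating gives $\mathbb EM\le4M_0$.

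A maximal marked interval $K$ has no active strict ancestor, so $\nu(K)=|K|$. Summing over these $K$ and using \eqref{carl},
\[\sum_J\mu_J\lesssim\sum_{K'\text{ marked}}\nu(K')\le4M_0\sum_K|K|\lesssim\varepsilon.\qedhere\]
\end{proof}

\subsection{A density on the space of polynomials}

Fix $N$. From now on we use only the active intervals of level less than $N$, and only the directions $P_0$ and $P_{n,m}$ with $m\le N+1$. No constant depends on $N$.

Let $z_J$ be the centre of $J$, and let $H$ be the measure $\sum_J\mu_J\delta_{z_J}$. As in the Calder\'on--Zygmund decomposition, let $\mathcal Q$ be the family of maximal dyadic intervals $Q$ with $H(Q)>|Q|$. They cover the points $z_J$, they satisfy $H(Q)\le2|Q|$, and their total length is $O(\varepsilon)$. Put
\[X=[0,1]\setminus\Big(\bigcup_J(2D+4)J\ \cup\bigcup_{Q\in\mathcal Q}3Q\Big).\]
For small $\varepsilon$ we have $|X|\ge1/2$. We identify $p(a)=x+c_1a+\dots+c_Da^D$ with its coefficients and put
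\[\Omega=X\times[1,2]\times[0,1]^{D-1},\qquad\Omega^+=[-4,4]^{D+1},\qquad y_l=p(a_l).\]
On $\Omega$ we have $0\le y_l-x\le(D+1)a_l$. Hence $y_l\in I_0$, and $y_l$ lies in no $J$ with $|J|\ge a_l$.

An \emph{obstacle} is a pair $e=(l,J)$ with $l\le N$ and $|J|<a_l$. We call $l$ its \emph{row}. It is \emph{small} if $|J|<a_l^D$, and \emph{medium} otherwise. Its \emph{factor} is the function of $p$ equal to $\varphi_J(y_l)$ if $e$ is small, and to $\one_{y_l\notin J}$ if $e$ is medium. List the obstacles as $e_1,\dots,e_L$ in nonincreasing order of $|J|/a_l$, and let $W_i$ be the product of the first $i$ factors.

Let $F_{l,i}$ be $\one_{I_0}$ times the product of the $\varphi_J$ such that $|J|\ge a_l$ or $(l,J)\in\{e_1,\dots,e_i\}$. On $\Omega$, the product of the factors of $W_i$ in row $l$ is at most $F_{l,i}(y_l)$. Proposition \ref{weights}(ii) applies to $F_{l,i}$ and $J$ whenever $(l,J)\in\{e_1,\dots,e_{i+1}\}$.

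\begin{defi}
Let $e=(l,J)$ and $e'=(l',J')$ be obstacles in different rows. Consider the numbers $|J'|\,|P(a_l)/P(a_{l'})|$, where $P$ is a direction with $P(a_l)P(a_{l'})\ne0$. Let $r(e,e')$ be the largest of them which does not exceed $|J|$, or $0$ if there is none.

If $e,e'$ are small and $r(e,e')>0$, let $\hat r$ be the power of $2$ in $[r(e,e'),2r(e,e'))$, and define
\[B(e,e')=\{y:\dist(y,Z(J))\le\hat r\},\qquad C(e,e')=\{p:\ y_l\in B(e,e'),\ y_{l'}\in J'\}.\]
We call $C(e,e')$ a \emph{conflict}.
\end{defi}

Let $G_i$ be the set of $p$ which belong to no conflict between two of $e_1,\dots,e_i$. Define $G_i^{n,m}\supset G_i$ and $W_i^{n,m}$ like $G_i$ and $W_i$, but omitting all obstacles in rows $n$ and $m$. Row $N+1$ contains no obstacle.

For $e=(l,J)$ and $e'=(l',J')$ with $l\ne l'$, put $n=\min(l,l')$ and
\[\omega(e,e')=\frac{\chi_n(J,J')}{a_n}\,\mu_J\,\mu_{J'}\Big(\frac{r(e,e')}{|J|}\Big)^{1/3}.\]
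Here $\chi_n(J,J')=1$ if some $x\in X$ is within $(D+6)a_n$ of both $z_J$ and $z_{J'}$, and $\chi_n(J,J')=0$ otherwise. The following two propositions are proved below.

\begin{prop}\label{loss}
$\displaystyle|X|-\int_\Omega W_L\one_{G_L}\lesssim\varepsilon+\sum_{e,e'}\omega(e,e')$.
\end{prop}

\begin{prop}\label{sum}
$\displaystyle\sum_{e,e'}\omega(e,e')\lesssim\varepsilon$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
For $\varepsilon$ small, independently of $N$, these propositions show that $W_L>0$ on a subset of $\Omega$ of positive measure. For almost every $p$ in that subset and every $l\le N$, the point $y_l$ lies in no dead child of an active interval of level less than $N$. Since $I_0$ is alive, $y_l$ lies in an alive interval of level $N$, and so $\dist(y_l,E\cap I_0)\le3r_N$. These polynomials belong to the compact set $[0,1]\times[1,2]\times[0,1]^{D-1}$. A limit point as $N\to\infty$ satisfies $p'(0)\ge1$ and $p(a_l)\in E\cap I_0$ for every $l$.
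\end{proof}

\subsection{Integration along a direction}

The next lemma says that, away from conflicts, the other rows cannot increase the probability of an event in rows $n$ and $m$ by more than a constant factor.

\begin{lemm}\label{fibre}
Let $n<m\le N+1$, and let $h\ge0$ be a measurable function of $p$ which is invariant under $p\mapsto p+\tau P_{n,m}$ for all $\tau\in\R$. Then for every $i$,
\[\int_\Omega h\,W_i^{n,m}\one_{G_i^{n,m}}\lesssim\int_{\Omega^+}h.\]
\end{lemm}

\begin{proof}
Put $P=P_{n,m}$ and consider a line $\{p+\tau P\}$ which meets $\Omega$. As $P$ is monic with coefficients of modulus at most $2$, the line meets $\Omega$ in a $\tau$-interval $T$ of length at most $1$, and meets $\Omega^+$ in one of length at least $1$. By Fubini's theorem it suffices to show that $\int_TW_i^{n,m}\one_{G_i^{n,m}}\,d\tau\lesssim1$.

Discard the medium factors, which are at most $1$. Each remaining obstacle $e=(l,J)$ gives an interval $T_e=\{\tau:y_l\in J\}$ of length $|J|/|P(a_l)|\lesssim1$. Its factor has mean $1$ on $T_e$ and equals $1$ elsewhere. Reorder these obstacles by nonincreasing $|T_e|$. Call $e'=(l',J')$ \emph{irregular} if, for some earlier $e=(l,J)$, we have $y_l\in Z(J)$ at an interior point of $T_{e'}$.

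In that case $l\ne l'$ by \eqref{nested}. Along $T_{e'}$ the point $y_l$ moves by $|J'|\,|P(a_l)/P(a_{l'})|$. This is at most $|J|$ because $|T_{e'}|\le|T_e|$, and hence it is at most $r(e,e')$. So all of $T_{e'}$ lies in the conflict $C(e,e')$. It follows that $W_i^{n,m}\one_{G_i^{n,m}}$ is at most the product of the regular factors.

The regular intervals are nested or disjoint, and on each of them all the earlier factors are constant. Integrating from the last to the first, the product of the regular factors has mean $1$ on each maximal regular interval. It equals $1$ outside them. So its integral over $T$ is at most $|T|+2\max|T_e|\lesssim1$.
\end{proof}

We record two consequences. Let $(l,J)$ and $(l',J')$ be obstacles in different rows, $n=\min(l,l')$, $B\subset9J$ and $B'\subset9J'$. Then
\begin{equation}\label{two}
\int_\Omega W_i\one_{G_i^{l,l'}}\one_B(y_l)\one_{B'}(y_{l'})\lesssim\frac{\chi_n(J,J')}{a_n}\int_BF_{l,i}\int_{B'}F_{l',i}.
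\end{equation}
Indeed, the integrand vanishes unless $\chi_n(J,J')=1$. Apply the lemma to $h=(\one_BF_{l,i})(y_l)\,(\one_{B'}F_{l',i})(y_{l'})$, and change variables from $(x,c_1)$ to $(y_l,y_{l'})$. The Jacobian is $|a_l-a_{l'}|\asymp a_n$.

Next, if $e_i=(l,J)$, then
\begin{equation}\label{one}
\int_\Omega W_{i-1}\one_{G_{i-1}}\one_J(y_l)\lesssim\mu_J,\qquad
\int_\Omega W_{i-1}\one_{G_{i-1}}\one_J(y_l)\one_{\dist(c_1,\{1,2\})\le a_l}\lesssim a_l\mu_J.
\end{equation}
For the first bound, use the rows $l$ and $N+1$ with $h=(\one_JF_{l,i-1})(y_l)$, and integrate in $x$. For the second, note that $b=(p(a_{N+1})-p(0))/a_{N+1}$ is invariant along $P_{l,N+1}$, does not depend on $x$, and satisfies $|b-c_1|\le Da_l$ on $\Omega$. Multiply $h$ by the indicator of $\dist(b,\{1,2\})\le(D+1)a_l$, and integrate in $x$ and then in $c_1$.

\subsection{Proof of Proposition \ref{loss}}

Put $m_i=\int_\Omega W_i\one_{G_i}$, so that $m_0=|X|$. We bound $m_{i-1}-m_i$ from above, writing $e_i=e'=(l',J')$.

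If $e'$ is medium, then $G_i=G_{i-1}$, and $m_{i-1}-m_i\lesssim\mu_{J'}$ by \eqref{one}. A given $J'$ is medium in row $l'$ only if $s_{l'}<\log_2(1/|J'|)\le Ds_{l'}$, which holds for $O(1)$ rows. So these steps lose $O(\varepsilon)$ in total.

If $e'$ is small, then
\begin{equation}\label{split}
m_{i-1}-m_i=\int_\Omega W_{i-1}\one_{G_{i-1}}\big(1-\varphi_{J'}(y_{l'})\big)+\int_\Omega W_i\one_{G_{i-1}\setminus G_i}.
\end{equation}
Let $Z^*(J)$ consist of the points $z$ and $z\pm2^{-k}$, with $z\in Z(J)$, $k\in\mathbb Z$ and $2^{-k}\le2|J|$. It contains the boundary of every set $B(e,\cdot)$ with $e=(l,J)$. For $0<r\le2|J|$, the $r$-neighbourhood of $Z^*(J)$ lies in $9J$ and is covered by $O(\log(4|J|/r))$ intervals of length $4r$. So, for $F$ as in Proposition \ref{weights}(ii),
\begin{equation}\label{near}
\int_{\dist(y,Z^*(J))\le r}F\lesssim\mu_J\,(r/|J|)^{1/3}.
\end{equation}

A point of $G_{i-1}\setminus G_i$ lies in $C(e,e')\cup C(e',e)$ for some earlier $e=(l,J)$, and it lies in $G_i^{l,l'}$. By \eqref{two} and \eqref{near}, the second integral in \eqref{split} is $\lesssim\sum_e\big(\omega(e,e')+\omega(e',e)\big)$. The sum of these bounds over $i$ is acceptable.

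For the first integral, fix $x,c_2,\dots,c_D$. The integrand is supported on the segment $S=\{c_1:y_{l'}\in J'\}$, of length $|J'|/a_{l'}\le a_{l'}$. The segments which meet $[1,2]$ are of three kinds.

\medskip
\emph{(a) $S$ is not contained in $[1,2]$.} Since $1-\varphi_{J'}\le1$, these segments contribute $O(a_{l'}\mu_{J'})$ by \eqref{one}. The sum over all obstacles is $O(\varepsilon)$.

\medskip
\emph{(b) $S\subset[1,2]$, and $y_l(S)$ meets $Z^*(J)$ for some earlier $e=(l,J)$ with $l\ne l'$.} The interval $y_l(S)$ has length $|J'|a_l/a_{l'}$. This is at most $|J|$ by the ordering of the obstacles, and hence at most $r(e,e')$, because $P_0$ is a direction. So $\dist(y_l,Z^*(J))\le r(e,e')$ on all of $S$. By \eqref{two} and \eqref{near}, these segments contribute $\lesssim\sum_e\omega(e,e')$.

\medskip
\emph{(c) The remaining segments.} On such an $S$, the function $W_{i-1}$ is constant; for row $l'$ this follows from \eqref{nested}. All the conditions which enter the definition of $G_{i-1}$ are also constant on $S$, except possibly those of the form $y_{l'}\in B(e'',e)$ with $e''=(l',J'')$.

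If $\one_{G_{i-1}}$ is constant on $S$, the contribution is zero, since $\varphi_{J'}$ has mean $1$ on $J'$. Otherwise the same fact gives
\[\int_SW_{i-1}\one_{G_{i-1}}(1-\varphi_{J'})=\int_{S\setminus G_{i-1}}W_{i-1}(\varphi_{J'}-1)\le\frac1\delta\int_{S\setminus G_{i-1}}W_{i-1}.\]
In this case $S$ meets $G_{i-1}$. So each point of $S\setminus G_{i-1}$ lies in a conflict $C(e'',e)$ between earlier obstacles $e''=(l',J'')$ and $e=(l,J)$, where $J'$ contains a boundary point of $B(e'',e)$. Moreover that point of $S$ lies in $G_{i-1}^{l,l'}$.

Fix $(e'',e)$, and put $n=\min(l,l')$ and $r=r(e'',e)$. By \eqref{two}, the contribution of this pair, summed over all steps $i$, is
\[\lesssim\frac{\chi_n(J'',J)}{a_n}\,\mu_J\sum_{i}\int_{J'\cap B(e'',e)}F_{l',i-1}.\]
The sum is over the obstacles $e_i=(l',J')$ after $e''$ such that $J'$ contains one of the $O(1)$ boundary points of $B(e'',e)$. There are $O(1)$ of them at each level $k$, and $k$ is at least the level of $J''$. By Proposition \ref{weights}(ii), the sum is
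\[\lesssim\mu_{J''}\sum_k\Big(\frac{\min(r,r_k)}{|J''|}\Big)^{1/2}\lesssim\mu_{J''}\Big(\frac r{|J''|}\Big)^{1/3}.\]
So the segments of kind (c) contribute $\lesssim\sum_{e'',e}\omega(e'',e)$ in total. This proves the proposition.\qed

\subsection{Proof of Proposition \ref{sum}}

Put $k_J=\log_2(1/|J|)$, and let $Q_J\in\mathcal Q$ contain $z_J$. Define a measure on $\R^2$ by
\[d\Gamma(y,k)=\sum_J\mu_J\,\frac{\one_{Q_J}(y)}{|Q_J|}\,2^{-|k-k_J|/3}\,dy\,dk.\]
Its total mass is $O(\varepsilon)$. Its $y$-marginal has density $O(1)$, because $H(Q)\le2|Q|$. For $b>0$ and a function $\Phi\geq 0$ on $\R$, put
\[\gamma_b(y)=\frac1be^{-\pi y^2/b^2},\qquad\langle b,\Phi\rangle=\iint\gamma_b(y'-y)\,\Phi(k'-k)\,d\Gamma(y,k)\,d\Gamma(y',k').\]
This form has two properties.
\begin{enumerate}
\item[(P1)] If $\Phi\le1$, then $\langle b,\Phi\rangle\lesssim\varepsilon$.
\item[(P2)] If $\Phi$ is continuous and compactly supported, with $\widehat\Phi\ge0$, then $\langle b,\Phi\rangle$ does not decrease when $b$ decreases.
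\end{enumerate}
The first follows from the bounds on the marginal and the mass. The second follows from the formula $\langle b,\Phi\rangle=\iint e^{-\pi b^2\xi^2}\widehat\Phi(\zeta)|\widehat\Gamma(\xi,\zeta)|^2\,d\xi\,d\zeta$.

\medskip
\emph{Reduction to a sum over offsets.} Let $e=(l,J)$ and $e'=(l',J')$ with $l<l'$. By \eqref{ratio},
\[\Big(\frac{r(e,e')}{|J|}\Big)^{1/3}+\Big(\frac{r(e',e)}{|J'|}\Big)^{1/3}\lesssim\sum_{v:\ v^-=l,\ v^+=l'}2^{-|k_{J'}-k_J-v\cdot s|/3},\]
where $v$ runs over the distinct offsets. Put $\eta=c_0s_1/2$, and let $\Lambda_t$ be the indicator of $[t-\eta,t+\eta]$. Restricting to $|k-k_J|\le1$ shows that
\[2^{-|k_{J'}-k_J-t|/3}\lesssim\iint\Lambda_t(k'-k)\,2^{-|k-k_J|/3}\,2^{-|k'-k_{J'}|/3}\,dk\,dk'.\]
Suppose that $\chi_l(J,J')=1$, and let $x\in X$ be a point which shows this. Since $x\notin3Q_J$, we have $|Q_J|\le|x-z_J|\lesssim a_l$, and likewise for $J'$. So $|y-y'|\lesssim a_l$, and hence $a_l^{-1}\lesssim\gamma_{a_l}(y'-y)$, for all $y\in Q_J$ and $y'\in Q_{J'}$. Altogether,
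\begin{equation}\label{offsets}
\sum_{e,e'}\omega(e,e')\lesssim\sum_{v:\ v^+\le N}\langle a_{v^-},\Lambda_{v\cdot s}\rangle.
\end{equation}

\medskip
\emph{Telescoping along a chain.} Let $u_1\prec\dots\prec u_M$ be packets, and put $t_i=u_i\cdot s$ and $b_i=a_{u_i^-}$. The $b_i$ decrease, $|t_i|\ge2\eta$, and $|t_{i+1}|\ge8|t_i|$. We claim that
\begin{equation}\label{chain}
\sum_{r=0}^3\ \sum_{i_0<\dots<i_r}\big\langle b_{i_0},\Lambda_{t_{i_0}+\dots+t_{i_r}}\big\rangle\lesssim\varepsilon.
\end{equation}
Put $t_0=t_1/8$ and
\[\psi_i(t)=\Big(1-\frac{|t|}{4|t_i|}\Big)_+,\qquad\sigma_i=\delta_0+\tfrac12\delta_{t_i}+\tfrac12\delta_{-t_i},\qquad\Phi_i=\psi_i*\sigma_{i+1}*\dots*\sigma_M.\]
Each $\widehat\Phi_i$ is a Fej\'er kernel times a Riesz product, so it is nonnegative.

The function $\psi_{i-1}$ vanishes outside $(-|t_i|/2,|t_i|/2)$. On that interval, $\psi_{i-1}*\sigma_i=\psi_{i-1}\le\psi_i$. Within $|t_i|/2$ of $\pm t_i$, we have $\psi_{i-1}*\sigma_i\le1/2$ and $\psi_i\ge5/8$. Elsewhere $\psi_{i-1}*\sigma_i=0$. Therefore $\psi_i-\psi_{i-1}*\sigma_i\ge\frac18\Lambda_{t_i}$. Convolving with $\sigma_{i+1}*\dots*\sigma_M$ gives
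\[\Phi_i-\Phi_{i-1}\ge\frac1{64}\sum_{r=0}^3\ \sum_{i=i_0<\dots<i_r}\Lambda_{t_{i_0}+\dots+t_{i_r}}.\]
By (P2), $\langle b_i,\Phi_{i-1}\rangle\ge\langle b_{i-1},\Phi_{i-1}\rangle$ for $i\ge2$. Also $\langle b_1,\Phi_0\rangle\ge0$. Hence, by (P1),
\[\sum_{i=1}^M\big(\langle b_i,\Phi_i\rangle-\langle b_i,\Phi_{i-1}\rangle\big)\le\langle b_M,\psi_M\rangle\lesssim\varepsilon.\]
This proves \eqref{chain}.

\medskip
\emph{Averaging over chains.} Select each packet $u$ with $u^+\le N$ independently with probability $1/2$. Keep the selected packets which are comparable with all the other selected ones. They form a chain. Each packet is incomparable with only $O(1)$ others, so any given chain of at most four packets is kept with probability $\gtrsim1$.

By Lemma \ref{packets}, each offset $v$ is the sum of such a chain, whose first packet begins at $v^-$. Different offsets give different chains. Taking the expectation of \eqref{chain} therefore bounds the right side of \eqref{offsets} by $O(\varepsilon)$.\qed

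\section{Discussion of the hypotheses}\label{s4}

\subsection{The decay of the sequence}

Some decay is needed in Theorem \ref{main}: it fails for $a_n=1/(n+1)$, whatever $D$ and $\varepsilon\le1/2$. Let $1/h$ be a large integer, and let $E$ be the line with an open gap of length $\varepsilon h$ removed from the middle of each $[jh,(j+1)h]$. By the proof of Corollary \ref{cores}, $E$ is $\frac14$-homogeneous in $I=[0,1]$.

Suppose that $p$ is as in the theorem. Since $p(a_n)\in[0,1]$ for all $n$, its coefficients are bounded in terms of $D$. So $p'$ lies between two positive constants on an interval $[0,t]$, where the constants and $t$ depend only on $D$. A tail of $(p(a_n))$ then travels monotonically over a distance $2h$ in steps $O(h^2)$. For small $h$, one of its terms falls in a gap, which is a contradiction.

\subsection{The degree}

Lemma \ref{fibre} needs a direction which vanishes at $a_n$ and $a_m$. The direction also vanishes at $0$, so that $w(l)$ keeps increasing for $l>m$. Without this, all the later rows would meet gaps of a given size at the same scale, and Lemma \ref{packets} would fail. The method therefore stops at degree three, and says nothing about the conjecture of Erd\H os itself.

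\subsection{Condition $(\mathcal H)$}

Homogeneity gives the lower bound $\delta$ on the density of $E$ in alive intervals. Through Proposition \ref{weights}, this bounds the expected number of times a point is moved away from a gap. For a general closed set of positive measure we have no such bound, and our constants degenerate as $\kappa\to0$. Problem \ref{prb} remains open for such sets. Theorem \ref{A} shows that a set solving it for a $q$-fast sequence can have no nonempty closed subset satisfying $(\mathcal H)$.

\end{document}
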